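\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Bl}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On an Arrhenius lower bound for self-diffusion in interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider particles in $\R^d$, $d\ge2$, with a superstable pair potential which has an integrable tail and an arbitrarily strong singularity at the origin, such as the Lennard-Jones potential. We prove that the self-diffusion matrix of the Brownian dynamics is strictly positive in every translation invariant tempered Gibbs state, at every density and temperature. At fixed density it is bounded below by $e^{-C\beta}$ as the inverse temperature $\beta$ tends to infinity. We also show that a typical particle moves a distance $R\ge1$ within a time $e^{C\beta}R^2$, and we obtain the same bound, up to a factor depending on the friction, for Langevin dynamics. Thus self-diffusion in equilibrium obeys neither a Vogel--Fulcher law nor any other super-Arrhenius law.
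\end{abstract}

\section{Introduction}

The infinite system of interacting Brownian particles
\begin{equation}
dX_i=-\beta\sum_{j\ne i}\nabla\phi(X_i-X_j)\,dt+\sqrt2\,dW_i \label{BD}
\end{equation}
has the Gibbs measures of the pair potential $\phi$ as reversible measures. In equilibrium a tagged particle converges under diffusive scaling to a Brownian motion with covariance $2D$. Following the ideas of \cite{KV}, this was shown for smooth potentials in \cite{GP}, \cite{DFGW} and for singular ones in \cite{O98a}, \cite{CFG}. The matrix $D$ is called the \textit{self-diffusion matrix}. The invariance principle does not by itself exclude $D=0$, and this case does occur for non-colliding particles on the line \cite{O16}.

For $d\ge2$ one expects $D>0$. For bounded finite range potentials non-degeneracy goes back to \cite{DFGW}, see also \cite{S}. In that case it is enough to freeze the other particles and to use the harmonic mean of the Boltzmann weight of the tagged one. Osada \cite{O98b} proved $D>0$ at all activities for potentials with a convex hard core. Neither result covers the Lennard-Jones potential, which has no hard core and for which the harmonic mean is zero. To our knowledge positivity at arbitrary density and temperature has remained open for such potentials.

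The theory of glasses raises a quantitative form of the same question. Mode coupling theory and the Vogel--Fulcher law $D\approx\exp(-c/(\beta^{-1}-\beta_*^{-1}))$ let $D$ vanish at a positive temperature, while other theories predict $D\approx e^{-c\beta^2}$, see the review \cite{BB}. For \eqref{BD} a vanishing $D$ also appears in one-loop perturbation theory \cite{DL}.

Our first result answers both questions for equilibrium states. For all superstable regular potentials without hard core, and uniformly over the Gibbs measures of a given density, we prove
\begin{equation}
D\ge e^{-C\beta}\,\mathrm{Id},\qquad \beta\ge\beta_0, \label{arr}
\end{equation}
where $\beta_0>0$ is arbitrary, see Theorem \ref{main}. No mixing, uniqueness of the Gibbs measure or continuity of $\phi$ is assumed.

A bound on $D$ might be due to a small fraction of mobile particles. Our second result, Theorem \ref{deloc}, shows that all particles except an arbitrarily small fraction move a distance $R$ within a time $e^{C\beta}R^2$. It also holds for the Langevin dynamics
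\begin{equation}
dX_i=P_i\,dt,\qquad dP_i=-\sum_{j\ne i}\nabla\phi(X_i-X_j)\,dt-\alpha P_i\,dt+\sqrt{2\alpha/\beta}\,dW_i \label{LD}
\end{equation}
with any friction $\alpha>0$.

As in \cite[Theorem 5.1]{SKR}, we use the Nguyen--Zessin identity to write the Dirichlet integral of the particle system as an average of one-particle Dirichlet integrals with a random weight. We bound the conductivity of this weight from below by a flow which avoids the places where the weight is small, as is customary for perforated media \cite{JKO}. Two further ingredients are needed. For \eqref{arr} we need a version of Ruelle's superstability estimates \cite{R} with constants independent of the temperature, which is proved in Section \ref{sec:ss}. For \eqref{LD} freezing the environment gives no comparison, and the flow must be differentiable in the positions of all particles. In Section \ref{sec:dyn} we achieve this by averaging over randomized obstacles.

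\section{Preliminaries and Framework}

Let $d\ge2$ and let $\Gamma$ be the space of locally finite subsets of $\R^d$. For $k\in\Z^d$ put $Q_k:=k+[0,1)^d$ and $n_k(\gamma):=|\gamma\cap Q_k|$. A configuration is \textit{tempered} if $\sup_{N\ge1}N^{-d}\sum_{|k|\le N}n_k^2<\infty$. By $B(x,R)$ we denote a closed ball.

Let $\phi:\R^d\setminus\{0\}\to\R$ be even and measurable. We assume throughout:
\begin{itemize}
\item[(SS)] There are $A_0>0$, $B_0\ge0$ such that for all finite $\gamma$
\[
\sum_{\{x,y\}\subset\gamma}\phi(x-y)\ge\sum_k(A_0n_k^2-B_0n_k).
\]
\item[(R)] $|\phi(x)|\le\psi(|x|)$, where $\psi:(0,\infty)\to(0,\infty)$ is decreasing and $\int_1^\infty\psi(t)t^{d-1}dt<\infty$.
\end{itemize}
The growth of $\psi$ at $0$ is not restricted. By (SS), $\phi$ is bounded below.

Let $\omega$ be the convolution of $\psi(1\vee|x|)$ with $\exp(-\sqrt{1+|x|^2})$. This function is smooth, positive, integrable and radially decreasing. For every $\ell>0$ we have
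\begin{equation}
|\nabla\omega|\le\omega,\qquad \phi\ge-C_0\,\omega,\qquad \psi(|x|)\le C_\ell\,\omega(x)\quad\text{for }|x|\ge\ell. \label{om}
\end{equation}
For $\beta,z>0$ we set
\[
h(x,\gamma):=\sum_{y\in\gamma}\phi(x-y),\qquad H(x,\gamma):=\sum_{y\in\gamma}\omega(x-y),\qquad r(x,\gamma):=ze^{-\beta h(x,\gamma)}.
\]
We often omit $\gamma$. Note that $H(x')\le e^{|x-x'|}H(x)$.

\begin{definition}
$\mathcal G(\beta)$ is the set of translation invariant probability measures $\mu$ on the tempered configurations which have density $\rho:=\E n_0\in(0,\infty)$ and satisfy, for some activity $z>0$ and all measurable $F\ge0$,
\begin{equation}
\E\sum_{x\in\gamma}F(x,\gamma\setminus x)=\int F\,d\nu,\qquad \nu(dx,d\gamma):=r(x,\gamma)\,dx\,\mu(d\gamma). \label{NZ}
\end{equation}
\end{definition}

Here $\E$ is expectation under $\mu$. Since $\E H(0)=\rho\int\omega$, the sums above converge almost everywhere. By \cite{NZ}, identity \eqref{NZ} characterizes the grand canonical Gibbs measures. They exist for all $z$ and $\beta$, see \cite{R}.

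Let $\mathcal FC_b^\infty$ consist of the functions $f(\gamma)=G(\sum_{y\in\gamma}\varphi_1(y),\dots,\sum_{y\in\gamma}\varphi_n(y))$ with $G\in C_b^\infty(\R^n)$ and $\varphi_i\in C_0^\infty(\R^d)$. Put $\tilde f(x,\gamma):=f(\gamma-x)$.

\begin{definition}
The self-diffusion matrix $D$ of $\mu\in\mathcal G(\beta)$ is given by
\begin{equation}
v\cdot Dv:=\inf_{f\in\mathcal FC_b^\infty}\frac1\rho\,\E\sum_{x\in\gamma\cap Q_0}\Big(|v+\nabla_x\tilde f|^2+\sum_{y\in\gamma\setminus x}|\nabla_y\tilde f|^2\Big)(x,\gamma\setminus x). \label{var}
\end{equation}
\end{definition}

This is the usual variational formula, cf.\ \cite{S}, \cite{O98a}. It is normalized so that $D=\mathrm{Id}$ for free particles.

From now on we fix $\beta_0>0$ and $0<\rho_1\le\rho_2<\infty$, and we consider
\begin{equation}
\beta\ge\beta_0,\qquad \mu\in\mathcal G(\beta),\qquad \rho_1\le\rho\le\rho_2. \label{range}
\end{equation}
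Constants $c,C>0$ may change from line to line. They may depend on $d,\phi,\beta_0,\rho_1,\rho_2$, but never on $\beta$, $z$ or $\mu$. Constants and powers of $\beta$ are absorbed in factors $e^{C\beta}$.

\section{Superstability estimates uniform in the temperature}\label{sec:ss}

We first construct weights which vary slowly compared with the tail of the potential.

\begin{lemma}\label{weights}
For every $\varepsilon>0$ there is $C$ with the following property. For each finite non-empty $S\subset\Z^d$ there is $w:\Z^d\to(0,1]$ such that $\sum_kw_kn_k^2<\infty$ for all tempered $\gamma$, and
\[
\sum_kw_k\le C|S|,\qquad \sum_{a\in S}\omega(k-a)\le Cw_k,\qquad \sum_l\omega(k-l)|w_k-w_l|\le\varepsilon w_k.
\]
\end{lemma}

\begin{proof}
Let $\omega_R$ be the minimum of $\omega$ and its value on the sphere of radius $R$. Then $\vartheta:=\int\omega_R\to0$ as $R\to\infty$. For $s\in(0,1]$ put
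\[
\kappa:=e^{-s|\cdot|}*\sum_{j\ge0}\Big(\frac{\omega_R}{2\vartheta}\Big)^{*j},
\]
where the term $j=0$ is the Dirac measure. Then $\kappa$ is integrable and radially decreasing, $\kappa(x+y)\le e^{s|y|}\kappa(x)$, $\omega_R*\kappa\le2\vartheta\kappa$, and $\kappa\ge c\,\omega$.

Since $\log\omega_R$ and $\log\kappa$ are $1$-Lipschitz, lattice sums are comparable with integrals, with a constant $C_d$ depending only on $d$. Splitting at $|l|=R$ we get
\[
\sum_l\omega(l)|\kappa(k+l)-\kappa(k)|\le\Big((e^{sR}-1)\sum_l\omega(l)+3C_d\vartheta\Big)\kappa(k).
\]
Choose first $R$ and then $s$ so that the bracket is at most $\varepsilon$. The same inequality then holds for $u_k:=\sum_{a\in S}\kappa(k-a)$. It also holds for $w:=1\wedge u$, because $|w_k-w_l|\le(w_k/u_k)|u_k-u_l|$.

The first two inequalities of the lemma follow from $\sum_k\kappa(k)<\infty$, $\kappa\ge c\,\omega$ and $\sum_k\omega(k)<\infty$. Finally, $w$ is bounded by a multiple of the radially decreasing integrable function $\kappa$. Summation by parts gives $\sum w_kn_k^2<\infty$ for tempered $\gamma$.
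\end{proof}

\begin{proposition}\label{ss}
Under \eqref{range} we have $|\log z|\le C\beta$, and for all finite $S\subset\Z^d$
\begin{equation}
\E\exp\Big(\sum_{a\in S}H(a)\Big)\le e^{C|S|}. \label{expH}
\end{equation}
\end{proposition}

\begin{proof}
Write $z=e^{\beta m}$. For a bounded Borel set $\Lambda$ let $N_\Lambda:=|\gamma\cap\Lambda|$, and let $U_\Lambda$ be the sum of $\phi(x-y)$ over the pairs $\{x,y\}\subset\gamma$ which meet $\Lambda$. Applying \eqref{NZ} $n$ times gives
\[
\E\big[\one_{\{N_\Lambda=n\}}z^{-n}e^{\beta U_\Lambda}\big]=\frac{|\Lambda|^n}{n!}\,\mu(N_\Lambda=0).
\]
Hence $\E\exp(\beta U_\Lambda-\beta mN_\Lambda-|\Lambda|)\le1$.

Take $w$ from Lemma \ref{weights}, and let $\Lambda_t$ be the union of the cubes $Q_k$ with $w_k>t$. For $\tau\in(0,1)$ Jensen's inequality in the variable $t$ yields
\begin{equation}
\E\exp\Big(\beta\int_\tau^1(U_{\Lambda_t}-mN_{\Lambda_t})\,dt\Big)\le\exp\sum_kw_k. \label{layer}
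\end{equation}
We bound the contribution of the pairs inside $\Lambda_t$ by (SS). A pair $x\in Q_k$, $y\in Q_l$ has exactly one point in $\Lambda_t$ for a set of $t$ of length at most $|w_k-w_l|$, and it satisfies $\phi(x-y)\ge-C_1\omega(k-l)$. Using $2n_kn_l\le n_k^2+n_l^2$ we obtain
\[
\int_\tau^1U_{\Lambda_t}\,dt\ge\sum_k(w_k-\tau)_+(A_0n_k^2-B_0n_k)-\frac{C_1\varepsilon}2\sum_kw_kn_k^2 .
\]
We choose $\varepsilon:=A_0/C_1$ and let $\tau\to0$ in \eqref{layer}. By Fatou's lemma,
\begin{equation}
\E\exp\Big(\beta\sum_kw_k\big(\tfrac12A_0n_k^2-(B_0+m)n_k\big)\Big)\le\exp\sum_kw_k. \label{quad}
\end{equation}

If we drop the quadratic term, Jensen's inequality gives $-\beta(B_0+m)\rho\le1$. Thus $m\ge-C$. For the upper bound choose $\ell_0$ with $\rho_2|B(0,\ell_0)|\le1/4$. With probability at least $1/2$ the ball $B(0,\ell_0)$ is empty and $H(0)\le4\rho_2\int\omega$. On this event $h(0)\le C$ by \eqref{om}. So $\rho_2\ge\rho=\E r(0)\ge\frac12e^{\beta(m-C)}$, and $m\le C$.

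Consequently, for every $K$ we have $\frac12A_0n^2-(B_0+m)n\ge Kn-C_K$ for all $n\ge0$. By \eqref{quad} and Jensen's inequality for the power $\beta_0/\beta$,
\[
\E\exp\Big(\beta_0K\sum_kw_kn_k\Big)\le\exp\Big((1+\beta_0C_K)\sum_kw_k\Big).
\]
Lemma \ref{weights} gives $\sum_{a\in S}H(a)\le C\sum_kw_kn_k$ and $\sum_kw_k\le C|S|$. Taking $K$ large proves \eqref{expH}.
\end{proof}

\begin{definition}
Let $M>0$. A point $x$ is \textit{shielded} by $\gamma$ if there is a non-empty connected set $Y\subset\{H(\cdot,\gamma)>M\}$ with $\dist(x,Y)\le\diam Y+1$.
\end{definition}

If $x$ is not shielded, then in particular $H\le M$ on $B(x,1)$.

\begin{corollary}\label{peierls}
There are $M_0,c,C$ such that the following holds for all $M\ge M_0$.
\begin{enumerate}
\item For $R\ge0$, the probability that a connected subset of $\{H>M\}$ of diameter at least $R$ meets $B(0,R+3d)$ is at most $Ce^{-cM(1+R)}$.
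\item Both $\mu(0\text{ is shielded})$ and $\nu(x\in Q_0,\ x\text{ is shielded})$ are at most $Ce^{-cM}$.
\end{enumerate}
\end{corollary}

\begin{proof}
On the first event there is a self-avoiding chain of $n:=\lceil c(1+R)\rceil$ touching cubes $Q_a$ which starts in the ball and satisfies $H(a)>e^{-\sqrt d}M$ throughout. There are at most $C(1+R)^d3^{dn}$ chains. By \eqref{expH} each has probability at most $\exp(n(C-e^{-\sqrt d}M))$. This proves 1.

Summing over integer $R$, the event $\mathcal S$ that some point of $Q_0$ is shielded has probability at most $Ce^{-cM}$. Since $H$ increases with $\gamma$, identity \eqref{NZ} bounds the $\nu$-measure in 2 by $\E[n_0\one_{\mathcal S}]$. We conclude by the Cauchy--Schwarz inequality, because $\E n_0^2\le C$ by \eqref{expH}.
\end{proof}

\section{Flows in a frozen configuration}\label{sec:flow}

Fix $M\ge M_0$, $\eta\in(0,1]$ and a unit vector $v$. Let $\Lat$ be a rotated copy of $\ell\Z^d$ with one axis along $v$, and put $\lambda:=3\sqrt d\,\ell$. The mesh $\ell$ will be chosen in Lemma \ref{clusters}, and it will satisfy $\lambda\le\eta/6$. Constants may now also depend on $M$ and $\eta$, but not on $v$.

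Two sites of $\Lat$ are \textit{$*$-adjacent} if none of their coordinates differ by more than $\ell$. A \textit{cluster} of a set of sites is a $*$-connected component. A \textit{path} is a nearest neighbour path.

Let $\chi$ be smooth with $\one_{B(0,1)}\le\chi\le\one_{B(0,2)}$. For $a\in\Lat$ put
\[
S_a(\gamma):=\frac{H(a,\gamma)}{10M}+2\sum_{y\in\gamma}\chi\Big(\frac{y-a}\lambda\Big).
\]
We call $a$ \textit{doubtful} if $S_a>1$ and \textit{admissible} if $S_a<2$. If $x$ is within distance $2\sqrt d\,\ell$ of an admissible site, then by \eqref{om} and Proposition \ref{ss}
\begin{equation}
\dist(x,\gamma)\ge\ell,\qquad H(x)\le C,\qquad e^{-C\beta}\le r(x)\le e^{C\beta}. \label{adm}
\end{equation}
Let $K_a$ be $1$ plus the diameter of the doubtful cluster containing $a+\ell v$. If that site is not doubtful, put $K_a:=1$.

\begin{lemma}\label{clusters}
If $\ell=\ell(M,\eta)$ is small enough, the following holds.
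\begin{enumerate}
\item $\mu(K_a>R)\le Ce^{-cR}$ for all $R\ge0$.
\item If $x$ is not shielded and $\dist(x,\gamma)>\eta$, then no site of $B(x,\lambda)$ lies in the convex hull of a doubtful cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a doubtful cluster of diameter at least $\eta/2$. We claim that $H>2M$ on $\mathcal C$. Suppose that $a\in\mathcal C$ and $H(a)\le2M$. The set $\mathcal C\cap B(a,\eta/2)$ contains at least $c_d\eta/\lambda$ sites at mutual distances greater than $4\lambda$. At these sites $H<10M$, so each of them has a particle within distance $2\lambda$. These particles are distinct and lie in $B(a,1)$. Hence $H(a)\ge c_d(\eta/\lambda)\min_{B(0,1)}\omega$, which exceeds $2M$ for small $\ell$. This proves the claim.

The segments joining $*$-adjacent sites of $\mathcal C$ therefore form a connected set $Y\subset\{H>M\}$. Now 1 follows from Corollary \ref{peierls} and translation invariance.

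In the situation of 2 there is no doubtful site in $B(x,\eta-2\lambda)$. If a site $a\in B(x,\lambda)$ lay in the convex hull of a doubtful cluster $\mathcal C$, we would have $\diam\mathcal C\ge\dist(a,\mathcal C)\ge\eta-3\lambda\ge\eta/2$. The corresponding set $Y$ would then shield $x$.
\end{proof}

For $Z\subset\Lat$ put $\Xi_Z(x):=\sum_{a\in Z}K_a\one_{B(a,K_a)}(x)$. By Lemma \ref{clusters} and Minkowski's inequality, $(\E\,\Xi_Z(x)^2)^{1/2}\le C\sum_{a\in Z}e^{-c|x-a|}$. Therefore
\begin{equation}
\E\,\Xi_Z(x)^2\le C,\qquad \int\E\,\Xi_Z(x)^2\,dx\le C|Z|. \label{Xi}
\end{equation}

Now let $\Bl\subset\Lat$ be any set with finite clusters. We call its sites \textit{blocked}. The \textit{hull} of a cluster $\mathcal C$ of $\Bl$ is the set of sites which cannot be joined to infinity by a path avoiding $\mathcal C$. It contains $\mathcal C$ and is contained in its convex hull. A site is \textit{free} if it lies in no hull.

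We use the following fact, see \cite[Lemma 2.23]{K} or \cite{T}. \textit{If $d\ge2$ and $\mathcal C$ is finite and $*$-connected, then the sites outside the hull of $\mathcal C$ which are $*$-adjacent to $\mathcal C$ form a path connected set $\partial\mathcal C$.} This is the only place where $d\ge2$ is needed.

\begin{lemma}\label{detour}
Every free site $a$ is followed on the half-line $a+\R_+v$ by a next free site $a^+$. Either $a^+=a+\ell v$, or $a+\ell v$ belongs to a cluster $\mathcal C$ of $\Bl$ and $a$ is joined to $a^+$ by a path in $\partial\mathcal C$. This path contains no blocked site.
\end{lemma}

\begin{proof}
Suppose that $a+\ell v$ lies in the hull of a cluster $\mathcal C$. Since its neighbour $a$ does not, we have $a+\ell v\in\mathcal C$ and $a\in\partial\mathcal C$. For the same reason the first later site $a^+$ of the half-line outside this hull belongs to $\partial\mathcal C$. Join $a$ to $a^+$ in $\partial\mathcal C$. The set $\partial\mathcal C$ is disjoint from $\Bl$ because $\mathcal C$ is a cluster. A site joined to a free site by an unblocked path is free, so $a^+$ is free.
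\end{proof}

Choose smooth functions $\zeta_a=\zeta_0(\cdot-a)\ge0$ with $\sum_{a\in\Lat}\zeta_a=1$, where $\zeta_0$ is supported in $B(0,\sqrt d\,\ell)$. Then $\hat\zeta_a:=\ell^{-d}\zeta_a$ has integral one. To a step from $c$ to $c'$ we associate the vector field
\[
x\mapsto(c'-c)\int_0^1\hat\zeta_c\big(x-t(c'-c)\big)\,dt,
\]
whose divergence is $\hat\zeta_c-\hat\zeta_{c'}$. For a free site $a$ choose a self-avoiding path from $a$ to $a^+$ as in Lemma \ref{detour}, by a fixed translation covariant rule. Let $j_a$ be the sum of the fields of its steps. Then
\begin{equation}
\dv j_a=\hat\zeta_a-\hat\zeta_{a^+},\qquad \int j_a\,dx=a^+-a. \label{ja}
\end{equation}
The field $j_a$ is supported within distance $2\sqrt d\,\ell$ of the sites of the path. If all blocked sites are doubtful, then
\begin{equation}
|j_a|+|\nabla j_a|+\hat\zeta_{a^+}\le C\,\one_{B(a,K_a)},\qquad |a^+-a|\le K_a. \label{jb}
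\end{equation}

\section{Positivity of the self-diffusion matrix}

We can now prove \eqref{arr}. Since $\beta_0$, $\rho_1$ and $\rho_2$ are arbitrary, it follows that $D>0$ for every $\beta>0$ and every $\mu\in\mathcal G(\beta)$.

\begin{theorem}\label{main}
Let $d\ge2$ and assume (SS) and (R). There is $C=C(d,\phi,\beta_0,\rho_1,\rho_2)$ such that for all $\beta$ and $\mu$ as in \eqref{range} and all unit vectors $v$
\[
v\cdot Dv\ge e^{-C\beta}.
\]
\end{theorem}

\begin{proof}
Choose $M$ with $\mu(0\text{ is shielded})\le1/4$ and $\eta$ with $\rho_2|B(0,\eta)|\le1/4$. Let $\Bl$ be the set of all doubtful sites. By Lemma \ref{clusters} the origin is free with probability at least $1/2$. Put
\[
J:=\sum_{a\text{ free}}j_a .
\]
This random field is stationary under the translations of $\Lat$, and $|J|+|\nabla J|\le C\,\Xi_\Lat$ by \eqref{jb}. Unblocked sites are admissible, so \eqref{adm} holds wherever $J\ne0$. By \eqref{Xi},
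\begin{equation}
\E\big[|J(x)|^2/r(x)\big]\le e^{C\beta}. \label{energy}
\end{equation}
By Poincar\'e's recurrence theorem, almost surely every free site has a free site before it on its line. It is then the successor of exactly one free site, and \eqref{ja} gives $\dv J=0$.

Let $\Delta$ be a fundamental cell of $\Lat$. By stationarity and \eqref{ja},
\[
\E\int_\Delta v\cdot J\,dx=\E\big[\one_{\{0\text{ free}\}}\,|0^+|\big]\ge\ell/2 .
\]
For $f\in\mathcal FC_b^\infty$ we have $J\cdot\nabla_x\tilde f=\dv(\tilde fJ)$, and $x\mapsto\E[\tilde fJ]$ is periodic. Hence $\E\int_\Delta J\cdot\nabla_x\tilde f\,dx=0$. The Cauchy--Schwarz inequality and \eqref{energy} now give
\[
\frac{\ell^2}4\le\Big(\E\int_\Delta J\cdot(v+\nabla_x\tilde f)\,dx\Big)^2\le e^{C\beta}\int_\Delta\E\big[r\,|v+\nabla_x\tilde f|^2\big]\,dx .
\]
The last expectation does not depend on $x$. By \eqref{NZ} it is at most $\rho$ times the expression minimized in \eqref{var}. Since $\rho\le\rho_2$, the theorem follows.
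\end{proof}

\begin{remark}
We only used that $\tilde f$ is bounded, translation invariant and differentiable in $x$ with finite energy. So the theorem also holds for the larger class of local test functions used in \cite{O98a}, \cite{O98b}.
\end{remark}

\section{Delocalization of Brownian and Langevin particles}\label{sec:dyn}

In this section we assume in addition:
\begin{itemize}
\item[(D)] $\phi\in C^2(\R^d\setminus\{0\})$, $|\nabla\phi(x)|\le\psi(|x|)$, and $\phi(x)\to+\infty$ as $x\to0$.
\end{itemize}

\begin{definition}\label{motion}
An \textit{equilibrium motion} for $\mu\in\mathcal G(\beta)$ is a weak solution $(X_i)_{i\in\mathbb N}$ of \eqref{BD}, or $(X_i,P_i)_{i\in\mathbb N}$ of \eqref{LD}, with the following properties.
\begin{enumerate}
\item Particles do not collide, and only finitely many of them visit a bounded set in a bounded time interval.
\item The law of the set of trajectories is invariant under spatial translations. At each time $\gamma_t:=\{X_i(t)\}$ has law $\mu$. In case \eqref{LD}, given $\gamma_t$, the momenta are independent centred Gaussian vectors with covariance $\beta^{-1}\mathrm{Id}$.
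\item For every $T$ the reversed motion $X_i(T-t)$, with momenta $-P_i(T-t)$, is again a weak solution on $[0,T]$.
\end{enumerate}
\end{definition}

We need neither uniqueness nor the Markov property, and we do not discuss existence. For constructions of the equilibrium dynamics see \cite{L}, \cite{O12} for \eqref{BD} and \cite{OT}, \cite{CG} for \eqref{LD}.

The law $\mathbb P^0$ of the displacement $X$ of a typical particle is defined by
\[
\mathbb P^0(X\in\cdot\,):=\frac1\rho\,\E\sum_{i:\,X_i(0)\in Q_0}\one\{X_i-X_i(0)\in\cdot\,\}.
\]
Put $a_*:=1$ for \eqref{BD} and $a_*:=\alpha+\alpha^{-1}$ for \eqref{LD}.

\begin{theorem}\label{deloc}
Let $d\ge2$ and assume (SS), (R) and (D). For every $\delta>0$ there is $C=C(d,\phi,\beta_0,\rho_1,\rho_2,\delta)$ with the following property. For all $\beta,\mu$ as in \eqref{range}, every equilibrium motion, every unit vector $v$ and every $R\ge1$,
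\begin{equation}
\frac1{T^2}\int_0^T\!\!\int_0^T\mathbb P^0\big(|v\cdot(X(t)-X(s))|\le R\big)\,ds\,dt\le\delta\qquad\text{if }T\ge a_*e^{C\beta}R^2. \label{overlap}
\end{equation}
\end{theorem}

We will write a function of the position of a particle as a divergence, up to a small error, and show that time averages of divergences are small.

Let $\|\cdot\|$ be the norm of $L^2(\nu)$. For a vector field $b(x,\gamma)$ put
\[
\dv_\nu b:=r^{-1}\dv_x(rb)=\dv_xb-\beta\nabla_xh\cdot b,\qquad |\nabla b|^2:=|\nabla_xb|^2+\sum_{y\in\gamma}|\nabla_yb|^2 .
\]
Let $\mathcal V_0$ consist of the fields $b$ with the following properties: $b$ has bounded support in $x$, depends only on the particles in a bounded set, is $C^2$ in $x$ and the particle positions, vanishes when $\dist(x,\gamma)$ is below some positive number, and has finite norm $\|b\|+\|\nabla b\|+\|\dv_\nu b\|$. Let $\mathcal V$ be the closure of $\mathcal V_0$ in this norm. For $u\in L^2(\nu)$ put
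\[
\mathcal N_T(u):=\Big(\E\sum_i\Big(\int_0^Tu\big(X_i(t),\gamma_t\setminus X_i(t)\big)\,dt\Big)^2\Big)^{1/2}.
\]
This is a seminorm, and $\mathcal N_T(u)\le T\|u\|$ by \eqref{NZ}.

The next lemma uses the forward and backward martingales of Lyons and Zheng \cite{LZ}. Testing the kinetic equation with a function linear in the momentum is a standard device in hypocoercivity, cf.\ \cite{DMS}.

\begin{lemma}\label{fb}
Let $b\in\mathcal V$ and $T\ge1$. For every equilibrium motion
\[
\mathcal N_T(\dv_\nu b)\le C\sqrt{a_*\beta T}\,\big(\|b\|+\|\nabla b\|\big).
\]
\end{lemma}

\begin{proof}
By continuity we may take $b\in\mathcal V_0$. We evaluate all functions with particle $i$ in the role of $x$. For families of random variables indexed by $i$ we use the norm $(\E\sum_i|\cdot|^2)^{1/2}$.

Consider \eqref{BD}. The It\^o integrals $\int b\cdot dX_i$ of the motion and of the reversed motion add up to minus the covariation of $b$ and $X_i$, that is, to $-2\int_0^T\dv_xb\,dt$. Inserting the two equations gives
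\[
\int_0^T\dv_\nu b\,dt=-\frac1{\sqrt2}\Big(\int_0^Tb\cdot dW_i+\int_0^T\hat b\cdot d\hat W_i\Big),
\]
where hats refer to the reversed motion. By It\^o's isometry and \eqref{NZ} we obtain $\mathcal N_T(\dv_\nu b)\le\sqrt{2T}\,\|b\|$.

Consider \eqref{LD}. We extend $\|\cdot\|$ and $\mathcal N_T$ to functions which also depend on the Gaussian momenta. The generator is $\mathcal A+\alpha\mathcal O$, where $\mathcal A$ is the Liouville operator and $\mathcal O$ is the Ornstein--Uhlenbeck operator in the momenta. Let $u$ be local, square integrable, $C^1$ in the positions, and a Hermite polynomial of degree $k\ge1$ in the momenta, so that $\mathcal Ou=-ku$. It\^o's formula in the two time directions reads
\[
u_T-u_0=\int_0^T(\mathcal Au-\alpha ku)\,dt+\mathcal M,\qquad u_0-u_T=\int_0^T(-\mathcal Au-\alpha ku)\,dt+\hat{\mathcal M}.
\]
Both martingale terms have norm $\sqrt{2\alpha kT}\,\|u\|$. Adding the two identities we find
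\begin{equation}
\mathcal N_T(u)\le\sqrt{2T/(\alpha k)}\;\|u\|. \label{chaos}
\end{equation}
We apply this to
\[
u_1:=\beta P_i\cdot b,\qquad u_2:=\beta\sum_jP_i\cdot(P_j\cdot\nabla_{X_j})b-\dv_xb ,
\]
where the sum includes $j=i$. These are Hermite polynomials of degrees $1$ and $2$, with $\|u_1\|^2=\beta\|b\|^2$ and $\|u_2\|^2\le2\|\nabla b\|^2$. By \eqref{LD},
\[
du_1=(\dv_\nu b+u_2-\alpha u_1)\,dt+\sqrt{2\alpha\beta}\;b\cdot dW_i .
\]
We integrate over $[0,T]$ and use \eqref{chaos}. This gives
\[
\mathcal N_T(\dv_\nu b)\le2\sqrt\beta\,\|b\|+2\sqrt{2\alpha\beta T}\,\|b\|+\sqrt{2T/\alpha}\,\|\nabla b\|. \qedhere
\]
\end{proof}

Let $x^\perp$ denote the component of $x$ orthogonal to $v$.

\begin{proposition}\label{approx}
For every $\varepsilon>0$ there is $C$ with the following property. Let $N\ge R\ge1$ and $V:=RN^{d-1}$. Let $g:\R^d\to[0,1]$ be smooth with $|\nabla g|\le4$ and with support in $\{|v\cdot x|\le3R,\ |x^\perp|\le3N\}$. Then there is $b\in\mathcal V$ such that
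\[
\|g-\dv_\nu b\|^2\le\varepsilon V,\qquad \|b\|^2+\|\nabla b\|^2\le e^{C\beta}R^2V .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Choice of $M$ and $\eta$.} Call $(x,\gamma)$ \textit{exceptional} if $x$ is shielded or $\dist(x,\gamma)\le\eta$. If $x$ is not shielded and $\dist(x,\gamma)\le\eta$, then by \eqref{om} and Proposition \ref{ss}
\[
r(x,\gamma)\le\exp\Big(\beta\big(C+C_0M-\inf_{0<|y|\le\eta}\phi(y)\big)\Big),
\]
with $C$ independent of $M$ and $\eta$. We first choose $M$ by Corollary \ref{peierls} and then $\eta$ by (D). In this way we arrange, uniformly in $\beta$ and $\mu$, that
\begin{equation}
\nu\big(g(x)\ne0,\ (x,\gamma)\text{ is exceptional}\big)\le\varepsilon V/8. \label{exc}
\end{equation}
We use the objects of Section \ref{sec:flow} for these $M$ and $\eta$.

Let $L\ge R$, to be chosen below. Let $Z$ be the set of sites within distance $1$ of $\operatorname{supp}g+[0,L]v$. Then $|Z|\le CLN^{d-1}$.

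\medskip\noindent\textbf{Step 2: Random obstacles.} Let $\Theta:\R\to[0,\pi/2]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$. Put $\theta_a:=\Theta(S_a)$. Let $O\subset\Lat$ be a large finite set containing $Z$ and $Z+\ell v$. Given $\gamma$, we block the sites $a\in O$ independently with probabilities $\sin^2\theta_a$, and we block no other site. Write $\langle\cdot\rangle$ for the average over the resulting set $\Bl$. All blocked sites are doubtful, and all unblocked sites of $O$ are admissible.

We claim that for every function $F$ of $\Bl$
\begin{equation}
\sum_{y\in\gamma}|\nabla_y\langle F\rangle|^2\le C\langle F^2\rangle , \label{bessel}
\end{equation}
with $C$ independent of $O$. Indeed, $\partial\langle F\rangle/\partial\theta_a$ vanishes if $\theta_a\in\{0,\pi/2\}$. Otherwise it equals $2\langle F\xi_a\rangle$, where $\xi_a$ is the centred and normalized indicator of $\{a\in\Bl\}$. By Bessel's inequality $\sum_a|\partial\langle F\rangle/\partial\theta_a|^2\le4\langle F^2\rangle$. Moreover,
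\[
|\nabla_y\theta_a|\le C\,\one_{\{S_a<2\}}\,\omega(y-a).
\]
The sums of the right hand side over $y\in\gamma$ and over $a\in\Lat$ are both bounded by $C$. So \eqref{bessel} follows from the chain rule and Schur's test.

\medskip\noindent\textbf{Step 3: The flow for fixed $\Bl$.} For a free site $a$ put $f_a:=\zeta_a\,g\,r$ and $m_a:=\int f_a\,dx$. If $f_a\ne0$, then $a\in Z$, and hence $a$ is admissible. By \eqref{adm} and (D),
\begin{equation}
f_a+|\nabla_xf_a|+\sum_{y\in\gamma}\sup_x|\nabla_yf_a|\le e^{C\beta}. \label{fa}
\end{equation}
Define a vector field $i_a$ by requiring, for all test fields $\Phi$,
\[
\int i_a\cdot\Phi\,dx=\iint f_a(x)\hat\zeta_a(x')\int_0^1(x'-x)\cdot\Phi\big(x+t(x'-x)\big)\,dt\,dx\,dx' .
\]
It is supported in $B(a,\sqrt d\,\ell)$ and satisfies $\dv i_a=f_a-m_a\hat\zeta_a$. The linear map $f_a\mapsto i_a$ is bounded in each $C^k$ norm. To see this, take $x+t(x'-x)$ as a new variable in place of $x$ when $t\le1/2$, and in place of $x'$ when $t>1/2$.

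Let $\mathcal E$ be the event that for all free $c\in Z$ the path from $c$ to $c^+$ stays in $O$. It depends only on $\Bl$. Put
\[
j:=\one_{\mathcal E}\sum_{a\text{ free}}\Big(i_a+m_a\sum_{\substack{c\text{ free}\\ c\in a+[0,\infty)v}}t_{ac}\,j_c\Big),\qquad t_{ac}:=\Big(1-\frac{|c-a|}L\Big)_+ .
\]
This flow collects the mass $f_a$ at $a$ and spreads it along a line of length $L$. By \eqref{ja},
\[
\dv j=\one_{\mathcal E}\sum_{a\text{ free}}f_a-q,\qquad q:=\one_{\mathcal E}\sum_{a,c}m_a\,(t_{ac}-t_{ac^+})\,\hat\zeta_{c^+},
\]
with $a,c$ ranging as before. On each line the masses $m_a$ add up to at most $e^{C\beta}R$, and $0\le t_{ac}-t_{ac^+}\le K_c/L$. Hence \eqref{jb} and \eqref{fa} give, with $\Bl$ kept fixed in the derivatives,
\begin{equation}
|j|+|\nabla_xj|+\sum_{y\in\gamma}|\nabla_yj|\le e^{C\beta}R\,\Xi_Z,\qquad 0\le q\le e^{C\beta}\frac RL\,\Xi_Z . \label{jq}
\end{equation}
All sites used by $j$ are unblocked sites of $O$. So \eqref{adm} holds on the supports of $j$ and $q$.

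\medskip\noindent\textbf{Step 4: The field $b$.} Put $b:=\langle j\rangle/r$. Where \eqref{adm} holds we have $|\nabla_xh|+\sum_y|\nabla_yh|\le C$. By \eqref{bessel}, \eqref{jq} and \eqref{Xi},
\begin{equation}
\|b\|^2+\|\nabla b\|^2\le e^{C\beta}R^2\,\frac LR\,V,\qquad \|\langle q\rangle/r\|^2\le e^{C\beta}\,\frac RL\,V, \label{norms}
\end{equation}
with $C$ independent of $L$ and $O$. Furthermore,
\[
g-\dv_\nu b=g\,\Big\langle1-\one_{\mathcal E}\sum_{a\text{ free}}\zeta_a\Big\rangle+\frac{\langle q\rangle}r .
\]
The average in the first term lies in $[0,1]$. By Lemma \ref{clusters} it vanishes if $(x,\gamma)$ is not exceptional and $O$ contains all sites of $\bigcup_{c\in Z}B(c,K_c)$.

We choose $L=e^{C'\beta}R$, with $C'$ so large that the second bound in \eqref{norms} is at most $\varepsilon V/4$. By \eqref{exc} and dominated convergence we can then choose $O$ so that the first term has squared norm at most $\varepsilon V/4$. This gives both inequalities of the proposition.

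\medskip\noindent\textbf{Step 5: $b$ belongs to $\mathcal V$.} Insert a factor $\chi(y/n)$ in the sums over $y\in\gamma$ which define $H$ and $h$. Let $b_n$ be the field obtained from the same formulas, with $O$ fixed. For large $n$ it is local and $C^2$, since $\langle j\rangle$ is a finite sum over $\Bl\subset O$ and the weight of each term vanishes when a particle comes close to an unblocked site of $O$.

The fields $b_n$ vanish for $\dist(x,\gamma)<\ell$, and their supports in $x$ lie in one bounded set. The argument for \eqref{adm} applies to the truncated sums. It shows that $|b_n|+|\nabla b_n|+|\dv_\nu b_n|$ is bounded, uniformly in $n$, by a multiple of $1+H(0,\gamma)$. By \eqref{NZ} and \eqref{expH} this majorant is in $L^2(\nu)$ over bounded sets of $x$. Finally, $b_n$, $\nabla b_n$ and $\dv_\nu b_n$ converge pointwise to $b$, $\nabla b$ and $\dv_\nu b$. Dominated convergence completes the proof.
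\end{proof}

\begin{proof}[Proof of Theorem \ref{deloc}]
Take $g$ as in Proposition \ref{approx}, with $g=1$ on $\{|v\cdot x|\le2R,\ |x^\perp|\le2N\}$. By that proposition and Lemma \ref{fb}, for $T\ge1$,
\[
\frac{\mathcal N_T(g)}T\le\|g-\dv_\nu b\|+\frac{\mathcal N_T(\dv_\nu b)}T\le\sqrt V\Big(\sqrt\varepsilon+e^{C\beta}R\sqrt{a_*/T}\Big).
\]
On the other hand, write $Y_{st}:=X(t)-X(s)$. By translation invariance,
\begin{align*}
\mathcal N_T(g)^2&=\rho\int_0^T\!\!\int_0^T\E^0\!\int g(x)\,g(x+Y_{st})\,dx\,ds\,dt\\
&\ge c_d\,\rho_1V\int_0^T\!\!\int_0^T\mathbb P^0\big(|v\cdot Y_{st}|\le R,\ |Y_{st}^\perp|\le N\big)\,ds\,dt .
\end{align*}
We divide by $VT^2$ and let $N\to\infty$. The choice $\varepsilon:=c_d\rho_1\delta/4$ gives \eqref{overlap}.
\end{proof}

\begin{corollary}\label{msd}
In the setting of Theorem \ref{deloc}, for all $T\ge a_*e^{C\beta}$,
\[
\frac1{T^2}\int_0^T\!\!\int_0^T\E^0|v\cdot(X(t)-X(s))|^2\,ds\,dt\ge a_*^{-1}e^{-C\beta}\,T .
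\]
If the finite dimensional distributions of $T^{-1/2}X(T\,\cdot)$ converge to those of a Brownian motion with covariance $2D'$, then $D'\ge a_*^{-1}e^{-C\beta}\,\mathrm{Id}$.
\end{corollary}

\begin{proof}
Apply \eqref{overlap} with $\delta=1/2$ and $R^2=\sigma^2T$, where $\sigma^2:=a_*^{-1}e^{-C\beta}$. The first assertion follows from Chebyshev's inequality. For the second let $T\to\infty$. Since $|t-s|\le T$, a centred Gaussian variable with variance $2v\cdot D'v$ lies in $(-\sigma,\sigma)$ with probability at most $1/2$. Hence $v\cdot D'v\ge c\sigma^2$.
\end{proof}

\begin{example}
Let $d\in\{2,3\}$ and $\phi(x)=|x|^{-12}-|x|^{-6}$. Conditions (R) and (D) are clear, and (SS) is classical \cite{R}. So the self-diffusion matrix of the Lennard-Jones system is positive definite at every activity and temperature, whatever the phase diagram may be. At fixed density,
\[
\limsup_{\beta\to\infty}\ \sup_\mu\ \frac1\beta\log\|D^{-1}\|<\infty .
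\]
For fixed $R$ the left hand side of \eqref{overlap} dominates the time average of the self-overlap function $\mathbb P^0(|X(t)-X(s)|\le R)$. The relaxation time defined by this average therefore also grows at most like $e^{C\beta}$, for both \eqref{BD} and \eqref{LD}. The same conclusions hold for the soft sphere potentials $|x|^{-s}$, $s>d$, in every dimension $d\ge2$.
\end{example}

\begin{remark}
\begin{enumerate}
\item Condition (R) excludes hard cores. For them a frozen configuration of high density can enclose the tagged particle, and the motion of the other particles has to be used as in \cite{O98b}. Thus Theorem \ref{main} complements that result and does not contain it.
\item We prove no matching upper bound on $D$, and our constant $C$ is not meant to be the true activation energy.
\item The results concern the motion of single particles in Gibbs states. They make no statement about metastable supercooled states, about collective quantities such as the viscosity, or about the Newtonian case $\alpha=0$.
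\end{enumerate}
\end{remark}

\end{document}
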